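\documentclass[12pt]{amsart}
\usepackage{amssymb}
\newcommand\la{\lambda}
\newcommand\ve{\varepsilon}
\newcommand\ZZ{\mathbb Z}
\newcommand\FF{\mathbb F}
\newcommand\PP{\mathbb P}
\newcommand\EE{\mathbb E}
\newcommand\FS{\mathfrak S}
\newcommand\CP{\mathcal P}
\newcommand\CR{\mathcal R}
\newcommand\Pl{\operatorname{Pl}}
\newcommand\dist{\operatorname{dist}}
\newcommand\lad{\operatorname{lad}}
\newcommand\codeg{\operatorname{codeg}}
\newcommand\Hom{\operatorname{Hom}}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\def\para{\refstepcounter{thm}\par\medskip\noindent\textbf{\thethm.} }
\def\remark{\refstepcounter{thm}\par\medskip\noindent\textbf{Remark \thethm.} }
\numberwithin{equation}{thm}
\renewcommand{\theenumi}{\roman{enumi}}

\begin{document}
\title{Random Composition Factors of Specht Modules}
\author{Claude}
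\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove a quantitative form of James's regularisation theorem for the symmetric groups.
As an application, we show for every prime $p$ that the $p$-regularised
Logan--Shepp--Vershik--Kerov curve is not a limit shape of the modular Plancherel measure.
We also determine, to first order, the degree of a random composition factor of a graded Specht module.
\end{abstract}
\maketitle

\setcounter{section}{-1}
\section{Introduction}

Let $\FS_n$ be the symmetric group of degree $n$, and let $f^\la$ be the degree of its
irreducible character labelled by $\la$. By \cite{LS} and \cite{VK1}, a partition drawn from
the Plancherel measure $(f^\la)^2/n!$ has a limit shape $\Omega$.
In characteristic $p$ the corresponding measure is the \emph{modular Plancherel measure}
\[
M_n(\mu)=\frac{\dim D^\mu\cdot\dim P^\mu}{n!},
\]
where $D^\mu$ is a simple module and $P^\mu$ is its projective cover.
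No general closed formula is known for either dimension, and the asymptotic shape of $\mu$ is an open problem.

There is a natural candidate. James \cite{J1} showed that the Specht module $S^\la$ contains
$D^{\la^R}$ exactly once, where $\la^R$ is the $p$-regularisation of $\la$, and that the labels of
all other composition factors dominate $\la^R$. Rostam \cite{R2} computed the limit shape of $\la^R$
under the Plancherel measure. Since $M_n$ is the law of a random composition factor of a random Specht module,
Rostam's curve is a lower bound, in the dominance order, for any limit shape of $M_n$.
As far as we know, it has not been decided for any $p$ whether this bound is attained.

We prove that it is not attained for any $p$. This falls short of the full problem:
we neither find the limit shape of $M_n$ nor prove that there is one.

In \S1, we collect the known results that we use.
In \S2, we apply divided powers of the $i$-restriction functors along ladders, an idea which goes back to
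\cite{J1} and \cite{LLT}. We obtain a bound for every decomposition number in terms of
reverse plane partitions (Theorem \ref{Thm bound}).
This bound is weak for partitions with very long rows, and in \S3 we show how to remove such rows
(Proposition \ref{Prop rows}).
In \S4, we prove the main result. There is $\delta>0$ such that the factors $D^\mu$ with $\mu$ within
$\delta n$ nodes of $\la^R$ make up an exponentially small part of a typical $S^\la$
(Theorem \ref{Thm main}). Hence $M_n$ stays a macroscopic distance away from Rostam's curve
(Corollary \ref{Cor shape}).
In \S5, we use the action of $U_v(\widehat{\mathfrak{sl}}_p)$ on the Fock space to compute a second moment of
the Brundan--Kleshchev grading. It follows that a random composition factor lies in degree
$n/(2p)+o(n)$ (Theorem \ref{Thm degree}).

\medskip
\textit{Notation and conventions:}
We fix a prime $p$ and a field $\FF$ of characteristic $p$. Constants, including implied ones, may depend on $p$.
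Let $\CP_n$ be the set of partitions of $n$, and $\CR_n$ the subset of $p$-regular partitions.
We use the standard bound $|\CP_n|\le e^{3\sqrt n}$.
The diagram of $\la$ is $[\la]$, and the conjugate of $\la$ is $\la'$.
For $\la,\mu\in\CP_n$, put
\[
\dist(\la,\mu)=\big|[\la]\setminus[\mu]\big| .
\]
This is a metric on $\CP_n$. For $\nu\subset\la$, the number of standard tableaux of shape $\la/\nu$ is $f^{\la/\nu}$.

\section{Review of Specht modules and Plancherel measures}

This section fixes the notation for modules, ladders and measures, and recalls the hook integral estimate.

\para
Let $S^\la$ ($\la\in\CP_n$) be the Specht modules of $\FF\FS_n$, as in \cite{J2}.
For $\mu\in\CR_n$, the head $D^\mu$ of $S^\mu$ is absolutely simple, and every simple module arises once in this way.
Put $d_{\la\mu}=[S^\la:D^\mu]$. If $d_{\la\mu}\ne0$, then $\mu$ dominates $\la$.

The node $(a,b)$ in row $a$ and column $b$ has content $b-a$ and residue $b-a$ modulo $p$.
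For $i\in\ZZ/p\ZZ$ and $l\ge0$, there is an exact functor $E_i^{(l)}$ from $\FF\FS_n$-modules to
$\FF\FS_{n-l}$-modules, the $l$-th divided power of $i$-restriction (see \cite{K}, \cite{CR}).
In the Grothendieck group,
\begin{equation}\label{branching}
[E_i^{(l)}S^\la]=\sum_\nu[S^\nu],
\end{equation}
where $\nu$ runs over the partitions obtained from $\la$ by deleting $l$ removable nodes of residue $i$.

\para
\textit{Ladders.}
Put $\lad(a,b)=a+(p-1)(b-1)$. The $k$-th ladder is the set of nodes $x$ with $\lad(x)=k$.
All its nodes have residue $1-k$. Let $l_k(\la)$ be the number of nodes of $[\la]$ in this ladder, and put
\[
\Lambda(\la)=\sum_{x\in[\la]}\lad(x)=\sum_k k\,l_k(\la).
\]
The diagram of $\la^R$ consists of the highest $l_k(\la)$ nodes of the $k$-th ladder, for every $k$.
The partition $\la^R$ is $p$-regular, and it equals $\la$ when $\la$ is $p$-regular \cite{J1}.
In particular, a $p$-regular partition is determined by the numbers $l_k$.
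Clearly $\Lambda(\la^R)=\Lambda(\la)$ and $(\la^R)_1\le\la_1+\la'_1$. For $\la,\nu\in\CP_n$, we have
\begin{equation}\label{Lipschitz}
\dist(\la^R,\nu^R)=\sum_k\max\{0,\,l_k(\la)-l_k(\nu)\}\le\dist(\la,\nu).
\end{equation}

\para
\textit{Measures.}
Define a probability measure on $\CP_n\times\CR_n$ by
\[
\PP_n(\la,\mu)=\frac{f^\la\,d_{\la\mu}\dim D^\mu}{n!}.
\]
Its first marginal is the Plancherel measure $\Pl_n$. By Brauer reciprocity, its second marginal is $M_n$.
Thus we first choose $\la$ from $\Pl_n$, and then choose a factor in a composition series of $S^\la$
with probability proportional to its dimension.

We call $\la\in\CP_n$ \emph{boxed} if $\la_1,\la'_1\le3\sqrt n$.
The Robinson--Schensted correspondence gives $\Pl_n(\la_1\ge k)\le\binom nk/k!\le(e^2n/k^2)^k$.
Hence
\begin{equation}\label{box}
\Pl_n(\la\text{ is not boxed})\le2(e^2/9)^{3\sqrt n}\le2e^{-\sqrt n/2}.
\end{equation}

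\para
\textit{Profiles.}
Draw the diagram of $\la\in\CP_n$ in the coordinates $u=(b-a)/\sqrt n$ and $y=(a+b)/\sqrt n$.
Its boundary is the graph of a $1$-Lipschitz function $y=\psi_\la(u)$, which equals $|u|$ for
$u\le-\la'_1/\sqrt n$ and for $u\ge\la_1/\sqrt n$. Put
\[
\Omega(u)=\frac2\pi\Big(u\arcsin\frac u2+\sqrt{4-u^2}\Big)\quad(|u|\le2),
\qquad \Omega(u)=|u|\quad(|u|\ge2).
\]
Both $\psi_\la(u)-|u|$ and $\Omega(u)-|u|$ are non-negative and have integral $2$.

\begin{thm}[\cite{LS}, \cite{VK2}]\label{Thm VK}
There is an absolute constant $b_0>0$ with the following property. For $\la\in\CP_n$ and $g=\psi_\la-\Omega$,
\[
\frac{(f^\la)^2}{n!}\le3\sqrt n\,
\exp\Big(-b_0\,n\iint\Big(\frac{g(s)-g(t)}{s-t}\Big)^2ds\,dt\Big).
\]
\end{thm}

We need two consequences of this theorem. The first is well known.

\begin{lem}\label{Lemma far}
For each $\ve>0$ there is $c>0$ such that, for large $n$, every $\la\in\CP_n$ with
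$\sup|\psi_\la-\Omega|\ge\ve$ satisfies $f^\la\le e^{-cn}\sqrt{n!}$.
\end{lem}

\begin{proof}
The function $g$ is $2$-Lipschitz and $\int|g|\le4$. Take $s_0$ with $|g(s_0)|\ge\ve$.
The interval $[s_0,s_0+17/\ve]$ contains a point $t_0$ with $|g(t_0)|\le\ve/4$.
If $|s-s_0|\le\ve/8$ and $|t-t_0|\le\ve/8$, then $|g(s)-g(t)|\ge\ve/4$ and $|s-t|\le17/\ve+\ve/4$.
So the double integral in Theorem \ref{Thm VK} has a positive lower bound depending only on $\ve$.
\end{proof}

\begin{lem}\label{Lemma regular}
There is $c_0>0$ such that $f^\mu\le e^{-c_0n}\sqrt{n!}$ for all large $n$ and all $\mu\in\CR_n$.
\end{lem}

\begin{proof}
Choose $0<\eta<1$ such that $\Omega'\le-1+1/p$ on $[-2,-2+2\eta]$.
Put $u_1=-2+\eta$ and $u_2=-2+2\eta$.

If $u_1\le-\mu'_1/\sqrt n$, then $\Omega(u_1)-\psi_\mu(u_1)=\Omega(u_1)-|u_1|$, which is a positive constant.

Suppose that $u_1>-\mu'_1/\sqrt n$. The graph of $\psi_\mu$ consists of steps of width $1/\sqrt n$ and slope $\pm1$.
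Since $\mu$ is $p$-regular, at most $p-1$ consecutive steps to the right of $-\mu'_1/\sqrt n$ have slope $-1$. Hence
\[
\psi_\mu(u_2)-\psi_\mu(u_1)\ge(-1+2/p)\eta-O(n^{-1/2}),
\]
whereas $\Omega(u_2)-\Omega(u_1)\le(-1+1/p)\eta$.
Thus $\sup|\psi_\mu-\Omega|\ge\eta/(3p)$ for large $n$.

In both cases Lemma \ref{Lemma far} applies.
\end{proof}

\section{A bound for decomposition numbers}

In this section, we bound $d_{\la\mu}$ in terms of the difference $\Lambda(\mu)-\Lambda(\la)$.

\para
A \emph{reverse plane partition} of shape $\la$ is a map $\sigma:[\la]\to\ZZ_{\ge0}$ which is weakly increasing
along rows and down columns. Its size is $|\sigma|=\sum_x\sigma(x)$.
For $\la\in\CP_n$ and $\mu\in\CR_n$, put
\[
s(\la,\mu)=\frac{\Lambda(\mu)-\Lambda(\la)}{p}.
\]
Let $K$ be the last ladder which meets $[\mu]$, and put
\[
E_\mu=E_0^{(l_1(\mu))}E_{-1}^{(l_2(\mu))}\cdots E_{1-K}^{(l_K(\mu))}.
\]
This is an exact functor from $\FF\FS_n$-modules to vector spaces.

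\begin{lem}\label{Lemma rpp}
The dimension of $E_\mu S^\la$ is the number of reverse plane partitions $\sigma$ of shape $\la$ such that,
for every $k$, the function $\lad+p\sigma$ takes the value $k$ exactly $l_k(\mu)$ times.
Every such $\sigma$ has size $s(\la,\mu)$.
\end{lem}

\begin{proof}
By \eqref{branching}, the dimension is the number of maps $t:[\la]\to\ZZ_{>0}$ such that
\begin{enumerate}
\item $t$ is strictly increasing along rows and down columns,
\item $t(x)\equiv\lad(x)\pmod p$ for all $x$,
\item $t$ takes each value $k$ exactly $l_k(\mu)$ times.
\end{enumerate}
Given (ii), write $t=\lad+p\sigma$. Then $t(1,1)>0$ if and only if $\sigma(1,1)\ge0$.
The function $\lad$ increases by $1$ down a column and by $p-1$ along a row, and both increments lie strictly
between $0$ and $p$. So (i) holds if and only if $\sigma$ is weakly increasing in both directions.
Finally, summing $t$ over $[\la]$ gives $\Lambda(\mu)=\Lambda(\la)+p|\sigma|$.
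\end{proof}

The next lemma is known (see \cite{J1}, \cite{LLT}). We include a short proof.

\begin{lem}\label{Lemma nonzero}
For $\mu\in\CR_n$, we have $E_\mu D^\mu\ne0$.
\end{lem}

\begin{proof}
Consider the square matrices $N=(\dim E_\mu S^\tau)$ and $A=(\dim E_\mu D^\tau)$, indexed by $\tau,\mu\in\CR_n$.
By Lemma \ref{Lemma rpp}, $N_{\tau\mu}\ne0$ implies $\Lambda(\tau)\le\Lambda(\mu)$.
If equality holds, then $\sigma=0$, so $l_k(\tau)=l_k(\mu)$ for all $k$ and $\tau=\mu$. Moreover $N_{\mu\mu}=1$.
Hence $N$ is unitriangular when $\CR_n$ is ordered by $\Lambda$.

Exactness gives $0\le A_{\tau\mu}\le N_{\tau\mu}$, so $A$ is triangular for the same order.
It also gives $N=(d_{\tau\tau'})A$, so $A$ is invertible. Therefore the diagonal entries of $A$ are non-zero.
\end{proof}

\begin{thm}\label{Thm bound}
Let $\la\in\CP_n$ and $\mu\in\CR_n$, and put $s=s(\la,\mu)$.
Then $d_{\la\mu}$ is at most the number of reverse plane partitions of shape $\la$ and size $s$.
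In particular, $d_{\la\mu}=0$ unless $s\in\ZZ_{\ge0}$, and in that case
\[
d_{\la\mu}\le\exp\Big(\pi\sqrt{2\la'_1s/3}\Big).
\]
\end{thm}

\begin{proof}
By Lemma \ref{Lemma nonzero}, we have $d_{\la\mu}\le d_{\la\mu}\dim E_\mu D^\mu\le\dim E_\mu S^\la$.
So the first statement follows from Lemma \ref{Lemma rpp}.

Reading each row from right to left turns a reverse plane partition of size $s$ into a $\la'_1$-tuple of
partitions of total size $s$. For any $z>0$, the number of such tuples is at most
\[
e^{zs}\prod_{h\ge1}(1-e^{-zh})^{-\la'_1}\le\exp\Big(zs+\frac{\pi^2\la'_1}{6z}\Big).
\]
Taking the infimum over $z$ gives the result.
\end{proof}

\section{Removing long rows}

A few very long rows can make $\Lambda(\mu)$ large without changing the rescaled diagram of $\mu$.
The following proposition allows us to shorten them.

\begin{prop}\label{Prop rows}
Let $\la\in\CP_n$ and $\mu\in\CR_n$. Suppose that $\mu=\alpha+\beta$ (the sum is taken row by row),
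where $\alpha\in\CR_{n-m}$ and $\beta\in\CP_m$. Then
\[
d_{\la\mu}\dim D^\mu\le\binom nm f^\alpha\sum_{\nu\in\CP_{n-m},\ \nu\subset\la}f^{\la/\nu}\,d_{\nu\alpha}.
\]
\end{prop}

\begin{proof}
Identify a $\mu$-tabloid with the monomial $\prod_kx_k^{a_k-1}$, where $a_k$ is the row containing $k$.
Then $S^\mu$ is spanned by the products, over the columns of a $\mu$-tableau, of the Vandermonde determinants
in the variables indexed by those columns. Any one of these products generates $S^\mu$.

The columns of $\mu$ are those of $\alpha$ together with those of $\beta$.
Thus multiplication of polynomials gives a homomorphism $S^\alpha\boxtimes S^\beta\to S^\mu$ of modules for
$\FS_{n-m}\times\FS_m$, and its image contains a generator of $S^\mu$.
The composite with $S^\mu\to D^\mu$ is therefore non-zero. Hence the $\FF\FS_m$-module
\[
U=\Hom_{\FS_{n-m}}(S^\alpha,D^\mu)
\]
is non-zero. Choose a simple submodule $D$ of $U$. Evaluation gives a non-zero homomorphism
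$\varphi:S^\alpha\boxtimes D\to D^\mu$ of modules for $\FS_{n-m}\times\FS_m$.

By Frobenius reciprocity, $D^\mu$ is a quotient of the module induced from $S^\alpha\boxtimes D$. So
\begin{equation}\label{dim D}
\dim D^\mu\le\binom nm f^\alpha\dim D.
\end{equation}

Since $\alpha$ is $p$-regular, $S^\alpha\boxtimes D$ has simple head $D^\alpha\boxtimes D$.
This is then also the head of the image of $\varphi$.
It follows that the restriction of $D^\mu$ to $\FS_{n-m}$ has at least $\dim D$ composition factors isomorphic
to $D^\alpha$. By the branching rule,
\begin{equation}\label{mult D}
d_{\la\mu}\dim D\le[\,S^\la{\downarrow}_{\FS_{n-m}}:D^\alpha\,]=\sum_\nu f^{\la/\nu}d_{\nu\alpha}.
\end{equation}
The proposition follows from \eqref{dim D} and \eqref{mult D}.
\end{proof}

\section{The shape of a random composition factor}

We now combine the results of the preceding sections.

\begin{thm}\label{Thm main}
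There are $\delta>0$ and $c>0$ such that, for all large $n$ and every boxed $\la\in\CP_n$,
\[
\sum_{\mu\in\CR_n,\ \dist(\mu,\la^R)\le\delta n}d_{\la\mu}\dim D^\mu\le e^{-cn}\sqrt{n!}\,.
\]
\end{thm}

\begin{proof}
Let $0<\ve\le1/16$ be a constant to be chosen at the end, and put $\delta=\ve^2$.
Assume that $\sqrt n\ge6/\ve$. Write $\rho=\la^R$, so that $\rho_1\le6\sqrt n$.
Take $\mu\in\CR_n$ with $d_{\la\mu}\ne0$ and $\dist(\mu,\rho)\le\delta n$.
Since $\mu$ dominates $\la$, it has at most $3\sqrt n$ rows.

First we shorten the top rows of $\mu$. Put $r=\lceil\ve\sqrt n\rceil$.
Each of the first $r$ rows of $\mu$ has at least $\mu_r-\rho_1$ nodes outside $[\rho]$. Hence
\[
\mu_r\le\rho_1+\delta n/r\le7\sqrt n.
\]
Define $\alpha$ by
\[
\alpha_a=\mu_a\quad(a>r),\qquad
\alpha_a=\alpha_{a+1}+\min\{1,\mu_a-\mu_{a+1}\}\quad(a\le r).
\]
Then $\alpha$ and $\beta=\mu-\alpha$ are partitions.
We have $\alpha_a=\alpha_{a+1}$ if and only if $\mu_a=\mu_{a+1}$, so $\alpha$ is $p$-regular.
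Moreover $\alpha_1\le\mu_{r+1}+r\le9\sqrt n$. The size $m$ of $\beta$ satisfies
\[
m\le\mu_1+\dots+\mu_r\le r\rho_1+\delta n\le8\ve n\le n/2.
\]

Next we bound $d_{\nu\alpha}$ for $\nu\in\CP_{n-m}$ with $\nu\subset\la$.
Every node of $[\alpha]$ has $\lad\le9p\sqrt n$, and at most $\delta n$ of these nodes lie outside $[\rho]$. So
\[
\Lambda(\alpha)\le\Lambda(\rho)+9p\delta n^{3/2}=\Lambda(\la)+9p\delta n^{3/2}.
\]
Every node of $[\la]$ has $\lad\le3p\sqrt n$. So
\[
\Lambda(\nu)\ge\Lambda(\la)-3pm\sqrt n\ge\Lambda(\la)-24p\ve n^{3/2}.
\]
Thus $s(\nu,\alpha)\le33\ve n^{3/2}$. Since $\nu'_1\le3\sqrt n$, Theorem \ref{Thm bound} gives
\begin{equation}\label{d small}
d_{\nu\alpha}\le\exp(\pi\sqrt{66\ve}\,n)\le\exp(26\sqrt\ve\,n).
\end{equation}

It remains to estimate the other factors in Proposition \ref{Prop rows}.
A partition of size at most $n$ has at most $\sqrt{2n}$ removable nodes, so $\sum_\nu f^{\la/\nu}\le(2n)^{m/2}$.
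By Lemma \ref{Lemma regular} and the inequality $n!/(n-m)!\ge(n/2)^m$, we have for large $n$
\[
f^\alpha\,(2n)^{m/2}\le e^{-c_0n/2}\sqrt{(n-m)!}\,(2n)^{m/2}\le e^{-c_0n/2}\,2^m\sqrt{n!}\,.
\]
The function $x\log(2e/x)$ is increasing on $(0,1]$, so
\[
2^m\binom nm\le\exp\Big(8\ve n\log\frac{e}{4\ve}\Big).
\]
Proposition \ref{Prop rows} and \eqref{d small} now give
\[
d_{\la\mu}\dim D^\mu\le\sqrt{n!}\,
\exp\Big(n\Big(26\sqrt\ve+8\ve\log\frac e{4\ve}-\frac{c_0}2\Big)\Big).
\]
Choose $\ve$ so small that the inner bracket is at most $-c_0/4$.
There are at most $e^{3\sqrt n}$ partitions $\mu$, so the theorem holds with $c=c_0/5$.
\end{proof}

\para
Fix partitions $\omega_n\in\CP_n$ such that $\psi_{\omega_n}\to\Omega$ uniformly.
By Lemma \ref{Lemma far}, $\psi_\la\to\Omega$ uniformly in $\Pl_n$-probability.
The functions $\psi_\la(u)-|u|$ are non-negative and have the same integral as $\Omega(u)-|u|$.
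Hence uniform convergence implies convergence in $L^1$, and $\dist(\la,\omega_n)=o(n)$ in probability.
By \eqref{Lipschitz},
\begin{equation}\label{reg close}
\dist(\la^R,\omega_n^R)=o(n)\quad\text{in $\Pl_n$-probability.}
\end{equation}
Thus the rescaled diagrams of $\omega_n^R$ converge in area to the limit shape of $\la^R$ found in \cite{R2}.

\begin{cor}\label{Cor shape}
Let $\delta$ be as in Theorem \ref{Thm main}, and $c_0$ as in Lemma \ref{Lemma regular}.
\begin{enumerate}
\item $\PP_n\big(\dist(\mu,\la^R)\le\delta n\big)=O(e^{-\sqrt n/2})$.
\item $M_n\big(\dist(\mu,\omega_n^R)\le\delta n/2\big)\to0$.
In particular, the $p$-regularised curve is not a limit shape of $M_n$, even along a subsequence.
\item $\PP_n\big(d_{\la\mu}\le e^{c_0n/2}\big)\to0$.
\end{enumerate}
\end{cor}

\begin{proof}
We have $f^\la\le\sqrt{n!}$ for all $\la$. So, by Theorem \ref{Thm main}, the boxed partitions contribute at most
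$e^{3\sqrt n-cn}$ to the probability in (i). The others are covered by \eqref{box}. This proves (i).

Part (ii) follows from (i), \eqref{reg close} and the triangle inequality.

Since $\dim D^\mu\le f^\mu$, Lemma \ref{Lemma regular} shows that each pair $(\la,\mu)$ in (iii) has probability
at most $e^{-c_0n/2}$. There are at most $e^{6\sqrt n}$ pairs.
\end{proof}

\remark
The same $L^1$ argument shows that uniform convergence of profiles implies convergence in area.
So (ii) excludes the regularised curve in both senses, and it makes no assumption on the lengths of the first rows of $\mu$.

\section{The degree of a random composition factor}

In this section, we locate a random composition factor in the grading of a Specht module.

\para
Let $w(\la)$ be the $p$-weight of $\la$. Let $h_i(\la)$ be the number of addable nodes of residue $i$
minus the number of removable nodes of residue $i$. We have $\sum_ih_i(\la)=1$.
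For a removable node $x$ of residue $i$, let $d_x(\la)$ (resp.\ $d^x(\la)$) be the same difference, counting only
the nodes strictly below (resp.\ strictly above) $x$.
For a standard tableau $T$, let $\deg T$ (resp.\ $\codeg T$) be the sum of the numbers $d_x$ (resp.\ $d^x$)
obtained as the entries of $T$ are removed in decreasing order.

We use the following facts from \cite{BK1}, \cite{BK2} and \cite{BKW}.
\begin{itemize}
\item If $T$ has shape $\la$, then $\deg T+\codeg T=w(\la)$.
\item The algebra $\FF\FS_n$ is $\ZZ$-graded, with graded dimension $\sum v^{\deg S+\deg T}$.
The sum is over the pairs of standard tableaux of size $n$ with the same shape.
\item There is a graded module $S(\la)$ with graded dimension $\sum_Tv^{\deg T}$, where $T$ has shape $\la$.
It has the same ungraded composition factors as $S^\la$.
\item Each $D^\mu$ has a grading whose graded dimension is invariant under $v\mapsto v^{-1}$.
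\end{itemize}
Let $d^{(j)}_{\la\mu}$ be the multiplicity in $S(\la)$ of $D^\mu$ shifted up by $j$.
We refine $\PP_n$ by
\[
\PP_n(\la,\mu,j)=\frac{f^\la\,d^{(j)}_{\la\mu}\dim D^\mu}{n!}.
\]

\para
The Fock space has the partitions as a basis over $\ZZ[v,v^{-1}]$. Define operators
\[
\mathsf f\la=\sum_{\nu=\la\cup x}v^{d_x(\nu)}\nu,\qquad
\mathsf e\la=\sum_{\nu=\la\setminus x}v^{-d^x(\la)}\nu.
\]
They are the sums of the Chevalley generators of $U_v(\widehat{\mathfrak{sl}}_p)$ in the action of \cite{MM}
(see also \cite{LLT}). The defining relations of this algebra give
\[
\mathsf e\mathsf f-\mathsf f\mathsf e=\mathsf k,\qquad\text{where}\quad
\mathsf k\la=\sum_i\frac{v^{h_i(\la)}-v^{-h_i(\la)}}{v-v^{-1}}\,\la.
\]
Put $\kappa(\la)=\frac16\sum_i\big(h_i(\la)^3-h_i(\la)\big)$, and write $\EE_k$ for expectation under $\Pl_k$.

\begin{prop}\label{Prop moment}
Choose $(S,T)$ uniformly from the $n!$ pairs of standard tableaux of size $n$ with the same shape $\la$. Then
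\[
\EE\big[(\deg S+\deg T-w(\la))^2\big]=2\sum_{m=1}^n\frac1m\sum_{k=0}^{m-1}\EE_k[\kappa].
\]
\end{prop}

\begin{proof}
Write $\langle y\rangle$ for the coefficient of the empty partition in $y$, and put
$a_n=\langle\mathsf e^n\mathsf f^n\emptyset\rangle$. Then
\[
a_n=\sum_{(S,T)}v^{\deg S-\codeg T}=\sum_{(S,T)}v^{\deg S+\deg T-w(\la)}.
\]
Substitute $v=\exp(z)$. The required moment is twice the coefficient of $z^2$ in $a_n/n!$.

We have $\mathsf k=1+z^2\kappa+O(z^4)$, where $\kappa$ acts diagonally. Since $\mathsf e\emptyset=0$,
\begin{align*}
a_n&=\sum_{k=0}^{n-1}\langle\mathsf e^{n-1}\mathsf f^{n-1-k}\,\mathsf k\,\mathsf f^k\emptyset\rangle\\
&=na_{n-1}+z^2\sum_{k=0}^{n-1}\langle\mathsf e^{n-1}\mathsf f^{n-1-k}\kappa\,\mathsf f^k\emptyset\rangle\big|_{v=1}+O(z^3).
\end{align*}
At $v=1$, we have $\mathsf f^k\emptyset=\sum_{\la\in\CP_k}f^\la\la$. For $\la\in\CP_k$, we also have
\[
\langle\mathsf e^{n-1}\mathsf f^{n-1-k}\la\rangle=\sum_{\nu\in\CP_{n-1}}f^\nu f^{\nu/\la}=\frac{(n-1)!}{k!}f^\la,
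\]
since both sides of the last equality are the degree of the character induced from $\FS_k$ to $\FS_{n-1}$. Hence
\[
\frac{a_n}{n!}=\frac{a_{n-1}}{(n-1)!}+\frac{z^2}n\sum_{k=0}^{n-1}\EE_k[\kappa]+O(z^3).
\]
The proposition follows by induction on $n$.
\end{proof}

The size of the $p$-core of a Plancherel random partition is studied in \cite{LP} and \cite{R1}.
We need a tail estimate of the same kind, and we prove it with the discrete Bessel process, as in \cite{R1}.

\begin{lem}\label{Lemma h}
With $\Pl_n$-probability $1-O(n^{-10})$, we have $|h_i(\la)|\le3n^{1/4}\log n$ for all $i$.
Consequently $\EE_n|\kappa|=O(n^{3/4}\log^3n)$, and $w(\la)=n/p+O(\sqrt n\log^2n)$ with probability tending to $1$.
\end{lem}

\begin{proof}
Let $\xi$ be the indicator function of the set $\{\la_a-a\mid a\ge1\}$.
Then $\xi(t-1)-\xi(t)$ is $1$ if $\la$ has an addable node of content $t$,
is $-1$ if it has a removable node of content $t$, and is $0$ otherwise. Put
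\[
C=\{t\in\ZZ\mid t\equiv i \ (\mathrm{mod}\ p),\ |t|\le3\sqrt n\},\qquad
Y=\sum_{t\in C}\xi(t-1),\qquad Y'=\sum_{t\in C}\xi(t).
\]
For boxed $\la\in\CP_n$, we have $h_i(\la)=Y-Y'$.

Now let the size of $\la$ be a Poisson variable with mean $n$.
By \cite{BOO}, $\xi$ is a determinantal process with the real symmetric kernel
$\sum_{s\ge1}J_{t+s}(2\sqrt n)J_{t'+s}(2\sqrt n)$, where the $J_t$ are Bessel functions.
Its density at $t$ is weakly decreasing in $t$, so $0\le\EE Y-\EE Y'\le1$.
By \cite[Theorem 7]{HKPV}, each of $Y$ and $Y'$ has the law of a sum of at most $7\sqrt n$ independent Bernoulli variables.
Hoeffding's inequality shows that $|Y-Y'|\le1+2n^{1/4}\log n$, except with probability at most $4\exp(-\frac27\log^2n)$.
The Poisson variable equals $n$ with probability at least $1/(3\sqrt n)$.
Conditioning on this event and using \eqref{box}, we obtain the first statement.

The bound for $\kappa$ follows, because $|h_i(\la)|\le n+1$ always holds.

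The $p$-core of $\la$ has the same numbers $h_i$ as $\la$.
A $p$-core never has an addable and a removable node of the same residue, so it has at most $\sum_i|h_i|$ removable nodes.
Its parts have multiplicity less than $p$, and consecutive parts differ by less than $p$.
Therefore its size $n-pw(\la)$ is at most $(p\sum_i|h_i|)^2$. This gives the last statement.
\end{proof}

\begin{thm}\label{Thm degree}
Put $t_n=n^{7/8}\log^2n$. As $n\to\infty$, the following hold.
\begin{enumerate}
\item The homogeneous components of $\FF\FS_n$ of degree $d$ with $|d-n/p|>t_n$ have total dimension $o(n!)$.
\item $\PP_n\big(|j-n/(2p)|>t_n\big)\to0$.
\end{enumerate}
\end{thm}

\begin{proof}
Let $V_n$ be the second moment in Proposition \ref{Prop moment}.
By Lemma \ref{Lemma h}, $V_n=O(n^{7/4}\log^3n)=o(t_n^2)$.
Chebyshev's inequality and the estimate for $w(\la)$ give (i).

Put $X_T=\deg T-w(\la)/2$. Given $\la$, the variables $X_S$ and $X_T$ are independent and have the same law. Hence
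\[
V_n=2\,\EE[X_T^2]+2\,\EE\big[\EE[X_T\mid\la]^2\big]\ge2\,\EE[X_T^2].
\]
Choose $(\la,\mu,j)$ from $\PP_n$, and let $g$ be the degree of a uniformly chosen vector in a homogeneous basis of $D^\mu$.
Comparing graded dimensions shows that $(\la,j+g)$ has the same law as $(\la,\deg T)$.
Given $(\la,\mu,j)$, the variable $g$ has mean zero. Therefore
\[
\EE\big[(j-w(\la)/2)^2\big]\le\EE[X_T^2]\le V_n/2=o(t_n^2).
\]
Part (ii) follows from Chebyshev's inequality and the estimate for $w(\la)$.
\end{proof}

\end{document}
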